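# Exact modified Bose-Einstein and Fermi-Dirac statistics for a large bath of localized excitations: Origin of the temperature mismatch in the simplified Creutz model

Claude

*Autonomous unpublished manuscript*

**Abstract**: Chamberlin and Davis simulated Ising-like spins coupled to Einstein-like oscillators ("demons") that are reflected, when excited, at the faces of regions of side $L$. They found unequal spin and demon temperatures, independent of system size, and fitted the difference with an adsorption model. Here we derive this effect with no adjustable parameters. We prove that a large bath obeys a kinetic equation, with an error bound independent of the lattice size. For $L=3$ and total reflection we solve this equation for its symmetric steady state at every energy, which gives the modified distributions in closed form. For $L=3$ and 4 we prove that the demons are hotter than the spins at every energy. For every $L\ge3$ we obtain the exact mismatch at low and high temperature. These formulas account for the observed $1/L$ scaling, the maximum at $L=3$, and the fitted interaction $w/\varepsilon\approx-4$. For one demon per spin, as in the simulations, we prove that a mismatch of the opposite sign survives on the infinite lattice in the dilute limit. The mismatch requires a reflection rule that breaks microscopic balance. Localization alone does not produce it.

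## I. Introduction

A system and its heat bath are expected to share one temperature when both are large. The demon method of Creutz [1] provides a direct test, because the bath is explicit and energy is conserved at every step. Chamberlin and Davis (CD) [2] made this test with non-interacting spins. When excited demons were confined to regions of side $L$, the temperatures inferred from the Fermi-Dirac (FD) and Bose-Einstein (BE) distributions disagreed. The difference scaled roughly as $1/L$, was largest at $L=3$, and persisted up to $96^3$ sites. CD described it by a three-parameter model of interacting energy quanta, which they also applied to non-Debye specific heat. Later simulations found non-Boltzmann baths in one-dimensional Creutz models with deterministic dynamics [3,4]. We know of no derivation of the CD mismatch from the dynamics.

Several ideas used here are known in other settings. Lattice gases that violate semi-detailed balance can have non-Gibbsian steady states [5]. Different thermometers can disagree in energy-conserving models without detailed balance [6]. A spread of local temperatures broadens an energy distribution [7]. The CD exchange step is the carrier rule of the box-ball system [8], although we do not use its integrability. Our contribution is to solve for the statistics produced by the CD rule itself.

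The Background section gives an exact sum rule for the mismatch and identifies the part of the dynamics that causes it. The Model Details section derives the large-bath limit and constructs its steady states. The Results section solves the case $L=3$, establishes the sign of the mismatch, and treats all $L$ at low and high temperature. It then turns to one demon per spin, to the published fits, and to specific heat. The Conclusions state what remains unproved.

## II. Background

There are $M$ spins with energies $s_x\in\{0,1\}$ and $N=\rho M$ demons with energies $k\in\{0,1,2,\dots\}$. We set the quantum $\varepsilon$ and $k_B$ to one. In each step a demon moves, then collides with the spin at its new site:

$$(s,k)=(1,k)\leftrightarrow(0,k+1),\qquad (0,0)\to(0,0).\tag{1}$$

Let $m$ be the mean energy per spin and $n$ the mean energy per demon. Inverting the FD and BE distributions gives

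$$\frac1{T_S}=\ln\frac{1-m}{m},\qquad \frac1{T_D}=\ln\frac{1+n}{n},\qquad \Delta=\frac1{T_S}-\frac1{T_D}.$$

A collision changes $k(k+1)$ by $2(k+1)s-2k(1-s)$. In a steady state this change averages to zero, so $n=E[(2k+1)s]$, where $k$ and $s$ are the values just before a collision. Hence, for any $N$, $M$ and demon motion,

$$e^{\Delta}=1+\frac{C}{m(1+n)},\qquad C=n-m-2nm=E[(2k+1)(s-m)].\tag{2}$$

Suppose that at each fixed $k$ the transition matrix for position and direction is doubly stochastic. Since Eq. (1) is a bijection, the microcanonical distribution is then stationary. This is the usual semi-detailed balance argument. In that distribution $C=-2\,\mathrm{Var}(\sum_xs_x)/(NM)$, so the mismatch is only a finite-size effect. For $N=M$ the standard Gaussian estimate of the variance is $Mq/[2(1+q^2)]$ with $q=e^{-1/T}$, which gives $M\Delta\to-\tanh(1/T)$.

This argument covers random-walk and ballistic motion. It also covers reflection in place, where the demon reverses and collides again with the same spin. The reflection probability may then depend on energy in any way, so localization can be arbitrarily strong without any bulk mismatch.

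## III. Model details

The lattice is simple cubic and periodic, and is divided into cubes of side $L\ge3$. Each demon steps at unit rate along one lattice line. Label the sites of a cube along the demon's direction by the *phase* $j=1,\dots,L$. The demon moves from $j$ to $j+1$. From $j=L$, a demon with $k=0$ enters phase 1 of the next cube. An excited demon does so with probability $\tau$. Otherwise it reverses *and steps back one site*, arriving at phase 2.

For $k>0$, the transition probabilities into phases 1 and 2 therefore sum to $\tau$ and $2-\tau$. The step back destroys the balance used in Sec. II.

### The large-bath limit

Let $f(x,\hat v,k)$ be a demon density with mean one per site. Brackets $\langle\cdot\rangle$ denote an average over sites, and $\|f\|=\langle\sum_{\hat v,k}|f|\rangle$. Let $\mathsf T$ be the linear operator for one move, and put $g=\mathsf Tf$. The total and excited fluxes into site $x$ are

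$$A_x=\sum_{\hat v,k}g,\qquad B_x=\sum_{\hat v,\,k>0}g .$$

Collision with a spin that is excited with probability $p$ acts as

$$(\mathsf E_pg)(k)=p\,g(k-1)+(1-p)\,[g(k+1)+\delta_{k0}\,g(0)].$$

The kinetic equation is

$$\dot f=\mathsf E_p\mathsf Tf-f,\qquad p_x=\frac{B_x}{A_x+B_x}.\tag{3}$$

Its right side is Lipschitz in $\|\cdot\|$, so solutions are unique and global.

**Result 1.** *Let $f(0)$ be $L$-periodic, with $A_x>0$ and a finite second moment in $k$. Draw the demons independently from $f(0)/M$, with any initial spins. Let $f^\rho$ be the demon counts divided by $\rho\ge1$. Then*

$$E\|f^\rho(t)-f(t)\|+E\Big\langle\Big|\int_0^t(s_x-p_x)\,dt'\Big|\Big\rangle\le\frac{c\,e^{5t}}{\sqrt\rho},\tag{4}$$

*where $c$ is independent of $M$, $\rho$ and $t$.*

We use the martingale method [9]. With martingales $\mu$ and $\nu_x$, the exact dynamics is

$$df^\rho=(\mathsf E_s\mathsf Tf^\rho-f^\rho)\,dt+d\mu,\qquad ds_x=\rho\,[(1-s_x)B^\rho_x-s_xA^\rho_x]\,dt+d\nu_x .$$

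The second equation can be rewritten as

$$(s_x-p_x)\,dt=\frac{r_x\,dt+(d\nu_x-ds_x)/\rho}{A_x+B_x},\qquad |r_x|\le\sum_{\hat v,k}|\mathsf T(f^\rho-f)|.\tag{5}$$

Also,

$$\mathsf E_s\mathsf Tf^\rho-\mathsf E_p\mathsf Tf=\mathsf E_s\mathsf T(f^\rho-f)+(s_x-p_x)(\mathsf E_1-\mathsf E_0)g.$$

Insert Eq. (5) in the last term, and define the deterministic weight $\psi=(\mathsf E_1-\mathsf E_0)g/(A_x+B_x)$. At each site $\sum_{\hat v,k}|\psi|\le2$. Since $\dot f\ge-f$, we have $A_x(t)\ge e^{-t}A_x(0)$, and so $\sum_{\hat v,k}|\dot\psi|\le ce^t$. Integration by parts bounds the $ds_x$ term by $ce^t/\rho$.

The initial fluctuation, $\mu$, and $\rho^{-1}\int\psi\,d\nu_x$ have componentwise variances at most

$$\frac{f(0)}\rho,\qquad \frac1\rho\int E[f^\rho+\mathsf E_s\mathsf Tf^\rho]\,dt',\qquad \frac2\rho\int|\psi|\,E[A_x^\rho]\,dt'.$$

Each step changes $k$ by at most one, so second moments grow at most as $(1+t)^2$. The Cauchy-Schwarz inequality with weights $(1+k)^2$ then bounds the expected norm of each of these terms by $ce^t/\sqrt\rho$. Thus $\mathcal E=E\|f^\rho-f\|$ satisfies

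$$\mathcal E(t)\le4\int_0^t\mathcal E\,dt'+ce^t/\sqrt\rho .$$

Gronwall's inequality gives $\mathcal E\le ce^{4t}/\sqrt\rho$. Integrating Eq. (5), with $1/(A_x+B_x)\le ce^t$, gives the spin term in Eq. (4). No step involves $M$.

### Steady states

From now on $\tau=0$. The CD data were taken at $2^{-14}\le\tau\le2^{-9}$. By a *symmetric steady state* we mean a stationary solution of Eq. (3) with $0<n<\infty$, the periodicity and point symmetry of the cubes, and equal demon numbers on all lines. Such a state does not depend on $M$. By Result 1, a lattice of any size started in it stays near it for a time that diverges with $\rho$.

Write $q_x=p_x/(1-p_x)=B_x/A_x\le1$ for the local Boltzmann factor. On a given line, a demon is a Markov chain in $(j,k)$ with $p_j=p_{L+1-j}$. Let $G_j(k)$ be the stationary probability that its next collision has phase $j$ and energy $k$. Define

$$J_j=\sum_kG_j(k),\qquad y_j=G_j(0),\qquad K_j=\sum_kkG_j(k).$$

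Then $J_2=\dots=J_L=J$ and $J_1=zJ$, where $z$ is the fraction of demons that leave phase $L$ with no energy. Normalization gives $J=1/(L-1+z)$. Also $K_1=0$, and the mean demon energy on the line is $n_\ell=\sum_jK_j$. The energy gained at phase $j$ is

$$e_j=(1-p_j)\,[\,y_j-(1-q_j)J_j\,].\tag{6}$$

The condition on $p_x$ in Eq. (3) says that the gains at site $x$, summed over the six directions, vanish. The flows between levels $k$ and $k+1$ must also balance:

$$\sum_j(1-p_j)G_j(k+1)=\sum_jp_jG_j(k).\tag{7}$$

Summing Eq. (7) with weights $1$ and $k+1$ gives

$$\sum_je_j=0,\qquad \sum_j(1-2p_j)K_j=\sum_jp_jJ_j.\tag{8}$$

A symmetric steady state exists for every $L$ and every $m\in(0,\frac12)$. To see this, consider the convex set of symmetric fields $p\in[0,\frac12]^{L^3}$ with mean $m$. On a line with some $p_j<\frac12$, large energies drift downward, so the chain has a unique stationary law that is continuous in $p$. On a line with all $p_j=\frac12$, set $y_j=J_1=0$ and $J=1/(L-1)$. This extension is continuous by Eqs. (6) and (8).

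Let $\Psi_x=B_x/(A_x+B_x)$ be computed from these laws. The first identity in Eq. (8) gives $\sum_x(A_x+B_x)(\Psi_x-p_x)=0$. By Brouwer's theorem, some $p$ equals the Euclidean projection of $\Psi(p)$ on the convex set. That is, $p_x$ is $\Psi_x-\lambda$ truncated to $[0,\frac12]$, for a constant $\lambda$. If $\lambda\ne0$, all the differences $\Psi_x-p_x$ have one sign and some are nonzero, contradicting the sum. Hence $\Psi=p$. (This is the Walras-law argument of mathematical economics.)

One site with $p_x<\frac12$ gives $y_j>0$ on the lines through it, and so by iteration $p_x<\frac12$ everywhere. Likewise, one site with $p_x>0$ sends excited demons to its neighbors. Thus $0<p_x<\frac12$ at all sites.

## IV. Results

### Exact distributions for $L=3$

For $L=3$ or 4, sites fall into classes $i=0,1,2,3$ according to the number of cube faces they touch. A line of type $i=0,1,2$ has interior sites of class $i$ and end sites of class $i+1$.

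On every line, *the total interior gain and the total end gain vanish separately*. Indeed, a class-0 site lies only on type-0 lines, so their interior gain is zero. By Eq. (8) their end gain is zero too. The balance at class-1 sites then gives the same conclusion for type 1, and the balance at class-2 sites gives it for type 2.

**Result 2.** *For $L=3$ there is exactly one symmetric steady state for each $n>0$. Its Boltzmann factors are $q_0\in(0,1)$ and $q_{i+1}=\Phi(q_i)$, where $\alpha=\Phi(\gamma)$ is the positive root of*

$$(1-\gamma^2)\alpha^2+(2-\gamma^2)\alpha=\gamma.\tag{9}$$

*The modified FD and BE distributions are*

$$m=\frac1{27}\left[\frac{q_0}{1+q_0}+\frac{6q_1}{1+q_1}+\frac{12q_2}{1+q_2}+\frac{8q_3}{1+q_3}\right],\tag{10}$$

$$n=\frac{n_0+4n_1+4n_2}9,\qquad n_i=\frac{2q_i}{(1-q_iq_{i+1})\,[\,1-q_i+2/(1+q_{i+1})\,]}.\tag{11}$$

Consider one line. Let $p=a$ and $q=\alpha$ at its ends, and $p=c$ and $q=\gamma$ at its middle. Write $\bar a=1-a$, $\bar c=1-c$, $u_k=G_2(k)/J$ and $v_k=G_3(k)/J$. Both $u$ and $v$ sum to one.

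The set of states $\{v_{k+1},u_{k+2},v_{k+3},\dots\}$ is entered only from $u_k$ and left only from $v_{k+1}$. For $k\ge1$, the set $\{u_{k+1},v_{k+2},\dots\}$ is entered only from $v_k$ and left only from $u_{k+1}$. Therefore

$$\bar a\,v_{k+1}=c\,u_k\quad(k\ge0),\qquad \bar c\,u_{k+1}=a\,v_k\quad(k\ge1),$$

so that $u_{k+2}=\alpha\gamma\,u_k$. Zero gain at the middle gives $u_0=1-\gamma$. Normalization fixes the rest:

$$u_{2l}=(1-\gamma)(\alpha\gamma)^l,\qquad u_{2l+1}=\gamma(1-\alpha)(\alpha\gamma)^l,$$
$$v_0=\frac{1-\alpha\gamma}{1+\gamma},\qquad v_{k+1}=\frac{\gamma(1+\alpha)}{1+\gamma}\,u_k.\tag{12}$$

A demon reaches the middle with no energy only by leaving the previous cube and then passing a ground-state spin. Hence $z=\bar a(v_0+v_1)$ and $u_0=\bar az$. These relations give $z=(1+\alpha)(1-\gamma)$ and

$$(1-\gamma)(1+\alpha)^2=1-\frac{\gamma^2(1+\alpha)}{1+\gamma},$$

which is Eq. (9). Conversely, Eq. (12) satisfies $v_0=\bar c(u_0+u_1)$. The one remaining balance equation, for $u_1$, follows from conservation of probability.

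The full energy distribution on the line is thus

$$\frac{z\,\delta_{k0}+u_k+v_k}{2+z}.\tag{13}$$

Both $u$ and $v$ have mean $\gamma(1+\alpha)/(1-\alpha\gamma)$, which gives $n_i$. Counting sites and lines gives the weights in Eqs. (10) and (11). By Eq. (9), $\Phi$ increases from 0 to 1, with $\Phi(\gamma)<\gamma$. Equation (11) then shows that $n$ increases from 0 to $\infty$ with $q_0$, which proves uniqueness.

The temperature therefore falls from the center of each cube to its faces, edges and corners. The demon distribution is the mixture of Eq. (13) over the three line types, with weights $\frac19,\frac49,\frac49$. Its decay ratios per two quanta are $q_0q_1>q_1q_2>q_2q_3$. The hottest lines dominate at large $k$, giving an enhanced tail of the kind reported by CD.

### Sign of the mismatch

**Result 3.** *For $L=3$ and $L=4$, every symmetric steady state has $T_D>T_S$.*

We first show that on each line the end value $a$ is smaller than the interior value $c$. For $L=3$ this follows from Eq. (9). For $L=4$, suppose that $a\ge c$, and follow the energy through successive rounds of phases $2,\dots,L$.

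When driven by common random numbers, each collision is nondecreasing in $k$ and in $p$. The extra collision at phase 1 sends $k=0$ to $k=1$ with probability $a$ and leaves other energies unchanged, so it is monotone too. The mean gain at the ends is $a+\bar aa$, $a-\bar a+\bar aa$, or $a-\bar a$, for arriving energy $0$, $1$, or at least $2$. This gain decreases with energy, so raising $c$ to $a$ can only lower the stationary end gain.

Now take $c=a$. Without the extra collision, the law $(1-\alpha)\alpha^k$ is stationary. With it, the energies are stochastically larger. Hence $y_j/J\le1-\alpha$ at interior phases, strictly so at $j=2$. By Eq. (6) the interior gain is negative, so the end gain is positive. It was therefore positive before $c$ was raised, which is a contradiction. Thus $a<c$.

The second identity in Eq. (8) reads $n_\ell(1-2\tilde p)=\hat p$. Here $\tilde p$ and $\hat p$ are the averages of $p_j$ weighted by $K_j$ and by $J_j$. The mean spin energy $m_\ell$ on the line puts weight $2/L$ on $a$. Zero end gain gives $K_2=K_L$, so $\tilde p$ puts weight at most $\frac12\le2/L$ on $a$. Since $z<1$, $\hat p$ puts weight $(1+z)/(L-1+z)<2/L$ on $a$. Therefore $\tilde p\ge m_\ell$ and $\hat p>m_\ell$, so

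$$n_\ell>\frac{m_\ell}{1-2m_\ell}.$$

The right side is convex in $m_\ell$. Averaging over lines gives $n>m/(1-2m)$, and Eq. (2) gives $\Delta>0$.

### Low and high temperature for every $L$

For a coordinate $x=1,\dots,L$, let $w(x)=\frac12$ at the two ends and $w(x)=1$ otherwise. Define

$$d_{2l}=\frac1{4^l(l+1)}\binom{2l}{l},\qquad d_{2l+1}=0,\qquad D_i=\sum_{t\equiv i\ (\mathrm{mod}\ L-1)}d_t .$$

Define also the profile

$$h(1)=h(L)=1+\frac{2-D_{L-2}}{1+D_0},\qquad h(x)=1-\frac{D_{x-2}+D_{L-1-x}}{2(1+D_0)}\quad(1<x<L).\tag{14}$$

**Result 4.** *Fix $L\ge3$ and take any family of symmetric steady states. As $T_S\to0$,*

$$\Delta=c_Lm+O(m^2),\qquad c_L=2(r^3-1)+\tfrac12r^2(r-1),\qquad r=1+\frac{L-2}{2(L-1)^2}.\tag{15}$$

*As $T_S\to\infty$,*

$$\frac{T_D}{T_S}\to R_L=\langle h\rangle^3\,\langle1/h\rangle^2>1.\tag{16}$$

*The coefficient $c_L$ is largest at $L=3$, where $c_3=949/1024$. Also $R_3=65219/18225\approx3.58$. For large $L$, $c_L\sim13/(4L)$ and $R_L-1\sim\kappa/L$, where*

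$$\kappa=3+\sum_{l\ge0}\frac{d_{2l}^2}{4-d_{2l}}\approx3.36 .$$

*Low temperature.* Let $\delta=\max q_x=O(m)$. By Eq. (7), the probability of level $k$ is at most $\delta^k$. A demon therefore leaves site $x$ excited with probability $p_x+O(\delta^2)$, and $J_j=1/L+O(\delta)$. An end site sends excited demons from both directions to its inner neighbor. The condition $q_xA_x=B_x$ becomes

$$6p_x=\sum_{x'}\frac{p_{x'}}{w(x'_i)}+O(\delta^2),$$

where $x'$ runs over the neighbors in the cube and $i$ is the axis joining $x'$ to $x$. Put $p_x=\theta_x\,w(x_1)w(x_2)w(x_3)$. To leading order, $\theta_x$ is then the average of its neighbors with positive weights. By the maximum principle it is a constant $\theta$, up to $O(\delta^2)$.

Summing Eq. (8) over lines gives $C=\mathrm{Cov}(2\mathcal K_x+A_x,\,p_x)$ over sites. Here $\mathcal K_x=p_x+O(\delta^2)$ is the energy flux into $x$. Since $z=1-p_1+O(\delta^2)$, each line through $x$ contributes

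$$\tfrac13\left[1+p_1/L-\tfrac12p_1\mathbf 1_{x\text{ is an end}}\right]+O(\delta^2)$$

to $A_x$. Thus, to order $\delta^2$, $\mathrm{Cov}(A,p)$ is the average over lines of $p_1(m_\ell-p_1)/L$. Using $\langle w^2\rangle-\langle w\rangle^2=(\langle w\rangle-\frac12)/L$, we obtain

$$C=2\theta^2\big(\langle w^2\rangle^3-\langle w\rangle^6\big)+\tfrac12\theta^2\langle w^2\rangle^2\big(\langle w^2\rangle-\langle w\rangle^2\big)+O(\delta^3).$$

With $m\simeq\theta\langle w\rangle^3$ and $r=\langle w^2\rangle/\langle w\rangle^2$, this is $C=c_Lm^2+O(m^3)$. Equation (2) gives Eq. (15). Since $r$ decreases with $L$ for $L\ge3$, so does $c_L$.

*High temperature.* Now every $b_x=1-q_x$ tends to zero. On a given line, put $P=L-1$ and $\zeta=\sum_jy_j$. Equation (7) gives $G_j(k)\le\zeta$. Along subsequences, $PG/\zeta$ therefore converges to a bounded stationary measure for $p\equiv\frac12$. Its zero-energy weights $y_j^*$ sum to $P$.

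In this limit, phases $2,\dots,L$ form a cycle of length $P$, on which the energy performs the walk $k\to\max(k\pm1,0)$. The extra collision moves the mass $y_2^*=y_1^*/2$ from $k=0$ to $k=1$ just before phase 2. The walk is a simple random walk $S_t$ folded about $-\frac12$. Its probability of being at zero after $t$ steps, from $k=0$, exceeds that from $k=1$ by

$$\Pr(S_t=0)-\Pr(S_t=-2)=d_t,\qquad \sum_td_t=2 .$$

Iterate the stationarity equation back through $I$ steps to phase 2. This writes $y_j^*$ as a bounded function averaged over the $I$-step law of the walk from zero, minus $y_2^*\sum d_t$ over $t<I$ with $t\equiv j-2$. Here we used the symmetry of the walk's transition matrix. The laws at $I$ and $I+1$ steps differ by $O(I^{-1/2})$ in total variation, so the first term becomes independent of $j$. Hence

$$y_j^*=Y-y_2^*D_{j-2}\qquad(2\le j\le L).$$

Normalization gives $Y=1$, and then $y_2^*=1/(1+D_0)$. All the weights are positive, because $y^*_{j+1}\ge y^*_j/2$. Comparison with Eq. (14) shows that $y_x^*+y_{L+1-x}^*=2w(x)h(x)$ and $\sum_xw(x)h(x)=P$.

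Meanwhile $J_x+J_{L+1-x}\to2w(x)/P$. Equations (6) and (8) give $\zeta\simeq\bar b$, where $\bar b=\sum_xw(x)b_x/P$ along the line. After normalizing by $\max b$, the balance at site $x$ becomes

$$\sum_{i=1}^3w(x_i)\,[\,b_x-h(x_i)\,\bar b_i\,]=0,$$

where $\bar b_i$ refers to the line through $x$ along axis $i$. Put $b_x=\theta_x\,h(x_1)h(x_2)h(x_3)$. Then $\theta_x$ is a positive average of its values on these three lines, so it is again a constant $\theta$.

For $j\ge2$, the $K_j$ differ by at most $\sum|e_j|\le1$. The second identity in Eq. (8) then gives $n_\ell\bar b\to1$. Therefore

$$T_D\simeq n\simeq\langle1/h\rangle^2/\theta,\qquad 1/T_S\simeq\langle b\rangle\simeq\theta\langle h\rangle^3,$$

which proves the limit in Eq. (16). It exceeds one because $\langle h\rangle=1+[h(1)-1]/L>1$ and $\langle h\rangle\langle1/h\rangle\ge1$.

For $L=3$, $h=(\frac53,\frac13,\frac53)$, which gives $R_3$. For large $L$, $D_i=d_i+O(L^{-3/2})$ for $0\le i<P$. Thus $h(1)\to2$ and $h(2+t)\to1-d_t/4$. Using $1/h-1=-(h-1)+(h-1)^2/h$, we find

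$$L(\langle h\rangle-1)\to1,\qquad L(\langle1/h\rangle-1)\to\frac12\sum_l\frac{d_{2l}^2}{4-d_{2l}},$$

which gives $\kappa$.

### One demon per spin

At finite $\rho$, a demon can meet a quantum that it has carried before. We can control this memory in the dilute limit. Put a single quantum on the infinite lattice, among ground-state demons that form a Poisson field with density $\frac16$ per site and direction.

The quantum alternates between a *wait* $W$ on a spin and a *ride* of mean duration one to a neighboring site. It never leaves its cube. The contents of the cube form a positive recurrent Markov chain, since the inflow is Poisson and a demon leaves within three steps unless it is reflected, which happens at rate at most one. Averages below are over the stationary sequence of waits and rides. For $N=M$, the dilute mismatch is $\Delta_0=\ln(n/m)=-\ln E[W]$. It is zero for the balanced dynamics of Sec. II.

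**Result 5.** *For $N=M$, $L=3$ and $\tau=0$, the mismatch on the infinite lattice satisfies $\Delta_0<-6\times10^{-4}$.*

Call a demon *old* if it has carried the quantum, and *new* otherwise. Given the history of the quantum and the old demons, the new trajectories are Poisson, except that those which would already have met the waiting quantum are removed.

At age $t$ of a wait, new demons therefore arrive from direction $\hat v$ at rate $(1-\chi_{\hat v})/6$, where $\chi_{\hat v}$ is the removed fraction. The times $u$ since such a demon arrived at its two preceding sites have densities $e^{-u}$ and $ue^{-u}$. The quantum is at only one site at a time, so

$$\sum_{\hat v}\chi_{\hat v}\le\int_t^\infty\max(1,u)\,e^{-u}du\le e^{-t}+e^{-1}.\tag{17}$$

Let $Q$ be the fraction of waits that are ended by old demons. Every wait ends exactly once, so

$$E[W]-1=\Gamma-Q,\qquad \Gamma=\frac16E\int_0^W\sum_{\hat v}\chi_{\hat v}\,dt.\tag{18}$$

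*Lower bound on $\Gamma$.* Let $W'$ and $\Theta$ be the preceding wait and ride. For the direction from the preceding site, $\chi\ge(1-e^{-W'})e^{-\Theta}e^{-t}$. New demons arrive at total rate at most one. Thus, given the past, $E[e^{-W}]\le E[1-e^{-W}]+\Pr(\text{old})$, that is,

$$E[1-e^{-W}]\ge\tfrac12[1-\Pr(\text{old})].$$

Apply this to $W$ and then to $W'$, and use $E[e^{-\Theta}]=\frac12$:

$$\Gamma\ge\frac1{12}\left[\frac{1-Q}4-Q\right]=\frac{1-5Q}{48}.\tag{19}$$

*Upper bound on $Q$.* A demon that deposits the quantum at the end of its line leaves the cube on its next step. A demon that deposits it at the middle site $x$ has one further chance. It reaches the end site $x'$ after an exponential time $t_*$, and *succeeds* if the quantum is waiting there. Half of all deposits are of the second kind, because every ride changes the site class by one.

By Eq. (17), a wait that starts before $t_*$ contains $t_*$ with probability at most

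$$\int_0^\infty e^{-\sigma t+(1-e^{-t})/6}\,dt\le\frac1\sigma+\frac{0.1814}{\sigma(\sigma+1)}<0.55,\qquad \sigma=2-\frac1{6e}.$$

Here we used $e^{y/6}\le1+0.1814y$ on $[0,1]$. A ride that starts before $t_*$ finishes before $t_*$ with probability $\frac12$.

Let $\Pi$ be the face through $x'$ normal to the demon's line. A ride into $\Pi$ must be started by a new demon from one particular direction. In any given wait, this happens before $t_*$ with probability at most $\phi=0.55/6$.

Consider the success probability at the start of a wait, maximized over histories. Call it $U$ at $x'$, $X$ at $x$, and $V$ at the other sites outside $\Pi$. At the other sites of $\Pi$ it is at most $U/2$. Returning to $x'$ takes at least two rides, so

$$U\le0.55+0.45\,U/4,\qquad X\le\tfrac12(\phi U+V),\qquad V\le\tfrac12\big[\tfrac12\phi U+\max(X,V)\big].$$

These inequalities give $U\le0.62$ and $V\le\frac23\phi U\le0.038$.

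Finally, consider the wait at $x$ that directly follows the deposit. New demons arrive no faster than the unit rate of $t_*$. This wait therefore ends before $t_*$ with probability at most $\frac12[1+\Pr(\text{old})]$. Averaging over deposits gives

$$Q\le\tfrac14\big[\phi\,(0.62-0.038)+0.019\big]+\tfrac14(0.038)\,Q,$$

so $Q<0.01827$. Equations (18) and (19) now give $E[W]-1\ge(1-53Q)/48>6.5\times10^{-4}$, which proves Result 5.

Thus the mismatch does not vanish in this limit, and the spins are the hotter subsystem. The adsorption model gives $\Delta\to0$ at low energy, so it misses this small memory effect.

### Comparison with the published fits

CD simulated $N=M$, where Results 2–4 are an approximation. The following comparisons are therefore checks and not proofs.

Their highest total energy is $m+n=2.5$. Setting $q_0=0.957$ in Result 2 gives $(q_1,q_2,q_3)\approx(0.829,0.558,0.295)$, $m\approx0.346$ and $n\approx2.15$. Then $1-T_S/T_D\approx0.40$. CD report a mismatch above 40% for this case, without specifying the denominator.

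CD fit the energy shifted from spins to demons by $A_{\rm fit}/\xi$, where

$$\xi=1+2a_{\rm fit}e^{-1/T}+a_{\rm fit}^2e^{-(2+w_{\rm fit})/T}.$$

For $w_{\rm fit}<-2$, this shift varies at low $T$ as $(A_{\rm fit}/a_{\rm fit}^2)\,e^{(2+w_{\rm fit})/T}$. Our relation $C\simeq c_Lm^2$ gives the shift $\frac12c_Le^{-2/T}$. Matching exponents requires $w_{\rm fit}=-4$, and CD found $-3.99\pm0.03$. The amplitudes compare as follows.

| $L$ | 3 | 4 | 6 | 8 |
|---|---|---|---|---|
| $c_L$ from Eq. (15) | 0.93 | 0.81 | 0.57 | 0.42 |
| $A_{\rm fit}/a_{\rm fit}^2$ from [2] | 0.81 | 0.68 | 0.49 | 0.40 |

The dependence on $L$ agrees, but the tabulated amplitudes are close to $c_L$ rather than $c_L/2$. The same factor appears at $m+n=2.5$, where the fit gives a shift of 0.119 and Result 2 gives 0.058. Both factors would be explained if $A_{\rm fit}$ was quoted in the simulation's energy units, in which $\varepsilon=2$. We cannot confirm this from the published text.

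### Specific heat

In a large bath the demons hold nearly all the energy. Measured against $T_D$, their energy follows the Einstein law by definition. Measured against $T_S$, it exceeds that law by $C/(1-2m)$. This excess is $c_Le^{-2/T_S}$ at low temperature and $(R_L-1)T_S$ at high temperature, to leading order.

The apparent excess heat capacity therefore depends on the thermometer. By Sec. II, it disappears if the reflections are balanced. This says nothing against the measured non-Debye peak, but it shows that the CD mismatch is not an equilibrium mechanism for that peak.

## V. Conclusions

The temperature mismatch of Chamberlin and Davis is a property of a nonequilibrium steady state. It is caused by the step back that accompanies each reflection. In a large bath this step cools the faces of each region, and the spins and demons average the resulting temperature field differently. For $L=3$, Eqs. (9)–(13) give the resulting statistics at every energy. For all $L\ge3$, Eqs. (15) and (16) give the mismatch at both ends of the temperature range. None of these expressions contains a fitted parameter or the system size.

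Results 2–4 concern symmetric steady states at $\tau=0$, with the large-bath limit taken before the long-time limit. We have not proved that these states attract other initial conditions, or that $T_D>T_S$ at intermediate energies when $L\ge5$. For $N=M$ we have proved a size-independent mismatch only in the single-quantum limit. Its sign suggests that the mismatch changes sign at low energy density, which simulations could test.
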